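\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bee}{\mathfrak{b}}
\newcommand{\dee}{\mathfrak{d}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A universal continuum for span zero cannot be metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No metric continuum of span zero contains a copy of every plane continuum of
span zero.
There are non-metric continua of span zero that contain all metric ones,
and their least weight is the dominating number~$\dee$.
We also construct a continuum of span zero with no non-degenerate chainable
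subcontinuum.
\end{abstract}

\maketitle

\section*{Introduction}

Lelek proved in~\cite{Lelek64} that chainability implies span zero, and the
converse, which he raised in~\cite{Lelek71}, stayed open for forty years.
Barto\v{s}ov\'a, Hart, Hoehn and van der Steeg showed in~\cite{BHHS} that
metrizability is irrelevant to that problem.
Hoehn then found a counterexample in the plane~\cite{Hoehn}, and Hoehn and
Oversteegen proved that no counterexample is hereditarily
indecomposable~\cite{HO}.
What remains is to find out how far apart the two classes are;
see~\cite{HM} for recent work and questions in this direction.

The chainable metric continua all fit into a single one, by a theorem of
Schori~\cite{Schori}.
There are universal members also among the tree-like continua~\cite{McCord}
and among the hereditarily indecomposable continua~\cite{Mackowiak}.
We show that there is none for span zero, a property that lies between
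chainability and tree-likeness:
for \emph{every} metric continuum~$U$ of span zero there is a plane continuum
of span zero that does not embed in~$U$, and that does not even admit maps
into~$U$ with arbitrarily small fibres.
The case $U=[0,1]$ is the negative solution of Lelek's problem.
We do not use that solution, so we obtain a new proof of it along the way.

Unlike Lelek's problem, this one does depend on metrizability, and the
dependence can be measured exactly.
Our main result, Theorem~\ref{thm.main}, says that the least weight of a
continuum of span zero that contains all metric continua of span zero is~$\dee$.
No additional axioms of Set Theory are involved.
We deduce as well that Lelek's problem has a hereditary counterexample.
This settles, for span zero, the matter of the existence of chainable
subcontinua that Duda discusses in~\cite{Duda}.

Several ingredients have a history.
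Trees that wind around trees go back to Ingram~\cite{Ingram}.
From Hoehn~\cite{Hoehn} we take the idea of parallel zigzags that carry a spur
of slowly changing length.
Defeating a given continuum by means of sufficiently long spirals is in the
spirit of Waraszkiewicz~\cite{War}, and inserting continua as terminal fibres
is a technique from~\cite{AC} and~\cite{Mackowiak}.
The new step is Proposition~\ref{prop.rigid}.
It takes the place of the analysis of chain covers in~\cite{Hoehn} and applies
to maps into arbitrary spaces, with an estimate that is independent of the
length of the last spiral.

Section~\ref{sec.prelim} collects definitions and two lemmas on span zero.
The examples are constructed and the theorems proved in
Section~\ref{sec.embed}.
Section~\ref{sec.questions} contains the hereditary counterexample and some
questions.

\section{Preliminaries}
\label{sec.prelim}

\subsection{Span zero}

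Continua are compact, connected and Hausdorff, and maps are continuous.
A continuum~$X$ has \emph{span zero} if every subcontinuum~$Z$ of~$X\times X$
with $\pi_1[Z]=\pi_2[Z]$ meets the diagonal.
It has \emph{semispan zero} if this holds whenever
$\pi_1[Z]\subseteq\pi_2[Z]$.
Davis proved in~\cite{Davis} that the two properties are equivalent for metric
continua.
Of a non-metric continuum we shall only ever assume span zero, and the ones that
we construct have semispan zero.
Note that ordered continua have semispan zero, and that semispan zero passes
to inverse limits.

We write $Q$ for the Hilbert cube, with a metric whose balls are convex.
The subcontinua of a compact Hausdorff space form a compact space in the
Vietoris topology.
For this, and for the boundary bumping theorem, see~\cite{Kuratowski}.
We also use two standard facts about a rectangle.
A path from the lower left corner to the right side meets every continuum that
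joins the bottom to the top or to the left side.
And if a closed set meets every path from the bottom to the top then it contains
a continuum that joins the left side to the right side.

\subsection{Two cardinal numbers}

Call a subset of~$\omega^\omega$ \emph{bounded} if it lies pointwise below one
function.
Then $\dee$~is the least number of bounded sets that cover~$\omega^\omega$, and
$\bee$~is the least size of a set that is not covered by countably many bounded
sets; see~\cite{vD}.
Both are uncountable.
A non-empty Polish space is a continuous image of~$\omega^\omega$.
Hence it is a union of~$\dee$ compact sets, and each of its subsets of size less
than~$\bee$ is covered by countably many compact sets.

\subsection{Terminal fibres}

A subcontinuum~$F$ of~$Y$ is \emph{terminal} if every subcontinuum of~$Y$ that
meets~$F$ either contains~$F$ or is contained in~$F$.

\begin{lemma}\label{lem.terminal}
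Let $q:Y\to B$ be a map of a continuum onto a continuum of semispan zero.
If the fibres of~$q$ are terminal subcontinua of semispan zero then $Y$~has
semispan zero.
\end{lemma}

\begin{proof}
Let $Z$ be a subcontinuum of~$Y\times Y$ with $\pi_1[Z]\subseteq\pi_2[Z]$.
Its image meets the diagonal of~$B$, so there are a fibre $F=q^{-1}(b)$ and a
point $z\in Z\cap F^2$.
If $Z\subseteq F^2$ we are done.
Otherwise, for a closed neighbourhood~$I$ of~$b$, let $Z_I$ be the component
of~$z$ in $Z\cap q^{-1}[I]^2$.
By boundary bumping $Z_I\not\subseteq F^2$, so one of the projections of~$Z_I$
contains~$F$.
The family of the~$Z_I$ is directed downward, so the same projection works for
all~$I$.
Thus $\bigcap_IZ_I$ is a subcontinuum of~$F^2$ with one projection equal
to~$F$, and it meets the diagonal.
\end{proof}

\subsection{Rigid paths}

Let $\rho$ be a continuous pseudometric on a space~$U$ and let $\delta>0$.
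We call a path $g:[0,m]\to U$ \emph{$(\rho,\delta)$-rigid} if every path in
$$
\bigl\{(s,t)\in[0,m]^2:\rho\bigl(g(s),g(t)\bigr)<\delta\bigr\}
$$
that starts on the diagonal stays inside the strip $|s-t|<3$.
We call $m$ the \emph{length} of~$g$.
Going around a circle many times produces long rigid paths.
In a continuum of span zero there is no such possibility.

\begin{lemma}\label{lem.length}
Let $U$ be a continuum of span zero, $\rho$~a continuous pseudometric on~$U$,
and $\delta>0$.
The lengths of the $(\rho,\delta)$-rigid paths in~$U$ have a finite upper bound
$m(\rho,\delta)$.
\end{lemma}

\begin{proof}
Suppose not, and let $\calU$ be a finite open cover of~$U$.
Put $I_i=[3i,3i+3]$.
For a long enough rigid path~$g$ there are $i<j<l$ such that $g[I_i]$, $g[I_j]$
and~$g[I_l]$ meet the same members of~$\calU$.
Consider the parallelogram given by $3i\le s\le3l$ and $0\le t-s\le3$.
By rigidity the closed set where $\rho(g(s),g(t))\ge\delta$ meets every path
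from its bottom to its top.
So this set contains a continuum~$C$ that joins the sides $s=3i$ and $s=3l$.

Both projections of~$C$ contain $M=[3i+3,3l]$ and are contained in
$I_i\cup M\cup I_l$, and $I_j\subseteq M$.
Therefore the two projections of $Z_\calU=(g\times g)[C]$ meet the same members
of~$\calU$.
Direct the covers by refinement and let $Z$ be a cluster point of the
continua~$Z_\calU$.
Then $\pi_1[Z]=\pi_2[Z]$ and $\rho\ge\delta$ on~$Z$, a contradiction.
\end{proof}

\section{Embeddings}
\label{sec.embed}

We associate a continuum~$X_k$ to every $k\in\omega^\omega$.
We show that it is planar and has span zero, and that a copy of it in~$U$
yields rigid paths in~$U$ of length~$k_n$, for every~$n$.
Lemma~\ref{lem.length} then bounds~$k$.

\subsection{The continua}

Let $T\subseteq\C$ be the cross with \emph{legs}
$L_a=\{r\im^a:0\le r\le1\}$ and \emph{tips}~$\im^a$, where $a\in\{0,1,2,3\}$.
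Each leg is ordered from~$0$ to its tip.
Define $H:\R\times[0,1]\to T$ as follows: if $p$~is an integer and
$|h-p|\le\frac12$ then
$$
H(h,v)=w(p,v)\,\bigl(1-2|h-p|\bigr)\,\im^p,
\qquad
w(p,v)=\begin{cases}
        0&\text{if $p\in\{-4,-8,\dots\}$,}\\
        v&\text{if $p=0$,}\\
        1&\text{otherwise.}
       \end{cases}
$$
So $H(\cdot,v)$ winds around~$T$, and $v$~matters only when $|h|<\frac12$,
where it gives the length of a spur into~$L_0$.
We call an integer \emph{regular} if it is not a multiple of~$4$.
For regular~$p$ we have $H(p,v)=\im^p$.

Let $N\ge1$ and $K\ge0$ be integers, and put $B=-32N-1$ and $P=32N+9$.
Divide each leg into $2N+1$ segments of equal length, its \emph{laps}, numbered
$0,1,\dots,2N$ starting from the centre.
The \emph{height} $\eta:T\to\R$ is linear on each lap and is determined by the
following values:
\begin{itemize}
\item $\eta(0)=B-K-\frac{15}2$;
\item lap $2m$ of~$L_a$ ends at height $9+8(4m+a)$, for $m\le N$; and
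\item lap $2m+1$ of~$L_a$ ends at height $B+8(4m+a)$, for $m<N$.
\end{itemize}
The ends of the even laps are the \emph{peaks} and those of the odd laps are the
\emph{valleys}.
Peaks have height at least~$9$ and valleys have height at most~$-9$.
All these heights are regular, and any two of them differ by at least~$8$.
The tip of~$L_a$ has height $P+8a$.
Heights below~$B$ occur only on the laps numbered~$0$, and heights above $P-8$
only on the laps numbered~$2N$.

Define $f=f^{N,K}:T\to T$ by
$$
f(x)=H\bigl(\eta(x),\tfrac{\ell}{2N}\bigr)
\qquad\text{if $x$ is on a lap with number~$\ell$.}
$$
This map is continuous, $f(0)=0$, and $f$~sends every tip to the tip of~$L_1$.
The spur at height~$0$ is absent on the first lap of a leg, and on the last lap
it reaches the tip of~$L_0$.

Given $k\in\omega^\omega$ we define $N_n$ and $f_n:T\to T$ by recursion.
For $j\le n$ write $f_{j,n}=f_j\circ\dots\circ f_{n-1}$, with $f_{n,n}$ the
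identity.
Let $N_n$ be the least positive integer such that
\begin{equation}\label{eq.N}
|x-y|\le1/N_n\quad\text{implies}\quad
|f_{j,n}(x)-f_{j,n}(y)|\le2^{-n}\quad\text{for all $j\le n$,}
\end{equation}
and let $f_n=f^{N_n,k_n}$.
Observe that $N_n$ depends on $k_0,\dots,k_{n-1}$ only.
We put
$$
X_k=\{x\in T^\omega:x_n=f_n(x_{n+1})\text{ for all }n\}
$$
and we denote the $n$th projection by $p_n:X_k\to T$.

\subsection{Planarity}

\begin{proposition}\label{prop.plane}
Every $X_k$ can be embedded in the plane.
\end{proposition}

\begin{proof}
We first show that $f=f^{N,K}$ is a uniform limit of restrictions to~$T$ of
homeomorphisms of the plane.
For $r>0$ the number $\eta(r\im^a)$ increases strictly with~$a$.
Hence $G(x)=(|x|,\eta(x))$ is a piecewise linear embedding of~$T$ that preserves
the cyclic order of the legs, and so it extends to a homeomorphism of the plane.
Its image lies in the rectangle $R=[0,1]\times[\eta(0),P+24]$.

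Choose a continuous non-decreasing $v:[0,1]\to[0,1]$ such that
$v(|x|)=\ell/2N$ whenever $x$~is on a lap with number~$\ell$ and
$|\eta(x)|\le\frac12$.
Then $f(x)=H(\eta(x),v(|x|))$ for all~$x$.
For small $\epsilon>0$ take an increasing homeomorphism~$\theta$ of~$\R$ with
$\theta(h+1)=\theta(h)+1$ and with $|\theta(h)|\le\epsilon$ when
$|h|\le\frac12-\epsilon$.
Define $\Phi:R\to\C$ by
$$
\Phi(r,h)=\Bigl(\bigl|H(h,v(r))\bigr|+\epsilon\bigl(1+r+h-\eta(0)\bigr)\Bigr)
          e^{\pi\im\theta(h)/2}.
$$
If $\Phi(r,h)$ and $\Phi(r',h')$ have the same argument then $h'-h$ is a
multiple of~$4$.
If $h'\ge h+4$, or if $h'=h$ and $r'>r$, then $|\Phi(r',h')|>|\Phi(r,h)|$, by the
definition of~$w$.
So $\Phi$~is an embedding, and by the Schoenflies theorem it extends to a
homeomorphism of the plane.
As $\epsilon\to0$ the maps $\Phi\circ G$ converge uniformly to~$f$.

Now let $D_n$ be the compact set of pairs $(x,y)\in X_k^2$ with
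$|x_j-y_j|\ge2^{-n}$ for some $j\le n$.
We choose homeomorphisms~$g_n$ of the plane, with $g_0$ the identity.
The map $g_n\circ p_n$ keeps the two points of every pair in~$D_n$ at least some
distance $\gamma_n>0$ apart.
By the first part we can take $g_{n+1}$ within
$2^{-n-3}\min\{1,\gamma_0,\dots,\gamma_n\}$ of $g_n\circ f_n$ on~$T$.
Then the maps $g_n\circ p_n$ converge uniformly and their limit is injective.
\end{proof}

\subsection{Span zero}

\begin{lemma}\label{lem.span}
Let $f=f^{N,K}$ and let $Z$ be a subcontinuum of $T\times T$ with
$\pi_1[Z]\subseteq\pi_2[Z]$.
There is $(x,y)\in Z$ with $|f(x)-f(y)|\le1/N$.
\end{lemma}

\begin{proof}
For all $a$ and~$b$ we describe a path~$\Gamma_{ab}$ in $L_a\times L_b$.
It starts at $(0,0)$, it ends when one coordinate reaches a tip, and its
points $(x,y)$ satisfy $\eta(x)=\eta(y)$ and $|f(x)-f(y)|\le1/N$.
If $a=b$ we take the diagonal.
By symmetry it remains to treat the case $a<b$.
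Suppose $x$ and~$y$ are at the same height, each on its lap~$2m$.
Keeping the heights equal we proceed as follows.
\begin{enumerate}
\item Both ascend until $x$ reaches its peak.  If $m=N$ we stop.
\item $x$~descends its lap $2m+1$, while $y$~goes back along its lap~$2m$.
\item $x$~ascends on its lap $2m+2$ until $y$~reaches its peak.
\item $y$~descends its lap $2m+1$, while $x$~goes back along its lap $2m+2$.
\end{enumerate}
These moves are possible because $b-4<a<b<a+4$.
After them both points are on lap $2m+2$ and we repeat.
The lap numbers never differ by more than~$2$, so $|f(x)-f(y)|\le1/N$ throughout.

We show that $Z$ meets one of these paths.
Let $S=\pi_2[Z]$.
If $S$~is a point or an arc then $Z$~meets the diagonal.
Otherwise $S=\bigcup_a[0,s_a]$, where $s_a\in L_a$.
Let $h$ be the maximum of~$\eta$ on~$S$.
If $h$~is attained in $[0,s_a)$ then it is the height of a peak of~$L_a$, so this
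happens for at most one~$a$.
We can therefore choose~$b$ such that $h$~is attained in $[0,s_b]$ and
$\eta<h$ on $[0,s_a)$ for all $a\neq b$.

Follow $\Gamma_{ab}$, where $a\neq b$.
As long as $x$~has not reached~$s_a$ the common height is less than~$h$, so
$y$~has not reached~$s_b$.
Thus an initial part of~$\Gamma_{ab}$ runs in the rectangle
$R_a=[0,s_a]\times[0,s_b]$ from $(0,0)$ to the side $x=s_a$.
This is true for $a=b$ as well.

By boundary bumping $Z$~has a subcontinuum~$Z'$ in $S\times[0,s_b]$ that meets
both $y=0$ and $y=s_b$.
Take $(x,0)\in Z'$ and $a$ with $x\in[0,s_a]$.
The component of $(x,0)$ in $Z'\cap R_a$ is equal to~$Z'$ or meets the side
$x=0$.
It therefore joins the bottom of~$R_a$ to the top or to the left side, and so it
meets~$\Gamma_{ab}$.
\end{proof}

\begin{proposition}\label{prop.span}
Every $X_k$ has span zero.
\end{proposition}

\begin{proof}
Let $Z$ be a subcontinuum of~$X_k^2$ with $\pi_1[Z]=\pi_2[Z]$.
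Apply Lemma~\ref{lem.span} to $f_n$ and $(p_{n+1}\times p_{n+1})[Z]$.
By~\eqref{eq.N} we get $(x,y)\in Z$ with $|x_j-y_j|\le2^{-n}$ for all $j\le n$.
As $n$~is arbitrary and $Z$~is compact, $Z$~meets the diagonal.
\end{proof}

\subsection{Straight paths}

A path~$u$ \emph{crosses} an arc~$J$ on $[s,t]$ if $u(s)$ and~$u(t)$ are the two
end points of~$J$ and $u$~maps $(s,t)$ into~$J^\circ$, the arc minus its end
points.
A path in~$T$ is \emph{straight} if it is injective on every interval on which it
crosses a subarc of a leg.

\begin{lemma}\label{lem.straight}
Let $u$ be a straight path in~$T$.
\begin{enumerate}
\item The path $f^{N,K}\circ u$ is straight.
\item Let $\varphi$ be a path in the domain of~$u$ such that $u\circ\varphi$
      crosses a subarc of a leg on $[s,t]$.
      Then $u$~is injective on $\varphi\bigl[[s,t]\bigr]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f=f^{N,K}$.
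Each component of $f^{-1}[L_a\setminus\{0\}]$ is an interval in a leg.
On it $|f|$ increases strictly and then, unless it has arrived at the tip of that
leg, decreases strictly.
Let $f\circ u$ cross $J\subseteq L_a$ on $[s,t]$, and let $J'$ be the closure of
the component of $f^{-1}[J^\circ]$ that contains $u[(s,t)]$.
Since $f[J']$ contains both end points of~$J$, the arc~$J'$ is mapped
homeomorphically onto~$J$.
So $u$~crosses~$J'$ on $[s,t]$, and $f\circ u$ is injective there.

(2) The connected set $\varphi[(s,t]]$ does not contain~$\varphi(s)$, and
$\varphi[[s,t)]$ does not contain~$\varphi(t)$.
Hence $\varphi[[s,t]]$ is the interval with end points $\varphi(s)$
and~$\varphi(t)$, and $u$~crosses the same arc on that interval.
\end{proof}

\subsection{Rigidity}

We come to the main step.
What matters in it is that $\delta$ does not depend on~$k_n$.

\begin{proposition}\label{prop.rigid}
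Let $\rho$ be a continuous pseudometric on~$X_k$ and let $c>0$ be such that
\begin{equation}\label{eq.c}
\rho(x,y)\le c\quad\text{implies}\quad|p_0(x)-p_0(y)|\le\tfrac13.
\end{equation}
Let $n\in\omega$ and let $\delta=c/(4M+1)$, where
$M=\max\{0,N_0,\dots,N_{n-1}\}$.
Then there is a $(\rho,\delta)$-rigid path of length~$k_n$ in~$X_k$.
\end{proposition}

\begin{proof}
Let $\eta_j$ be the height function used to define~$f_j$.
For $s\in[0,k_n]$ let $u(s)$ be the point on lap~$0$ of~$L_1$ with
$\eta_n(u(s))=\eta_n(0)+s$.
Every $f_j$ maps a subarc of~$L_1$ homeomorphically onto~$L_1$, namely the part
of lap~$0$ with heights in $[\frac12,1]$.
So there is a path $A:[0,k_n]\to X_k$ with $p_{n+1}\circ A=u$.
As $u$~is injective, Lemma~\ref{lem.straight} shows that $p_j\circ A$ is straight
for all $j\le n+1$.

Let $(\varphi,\psi):[0,1]\to[0,k_n]^2$ be a path with $\varphi(0)=\psi(0)$ and
$$
\rho\bigl(A(\varphi(t)),A(\psi(t))\bigr)<\delta\qquad\text{for all $t$.}
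$$
We must prove that $|\varphi-\psi|<3$.
Put $x_j=p_j\circ A\circ\varphi$ and $y_j=p_j\circ A\circ\psi$.

We need two neighbourhoods of each tip, at each level.
Let $W_0(a)=\{z\in L_a:|z|\ge\frac13\}$.
Let $W_{j+1}(a)$ be the set of points~$z$ on the last lap of~$L_a$ with
$\eta_j(z)\ge\eta_j(\im^a)-\frac12$ and $f_j(z)\in W_j(1)$.
Finally let
$$
V_j(a)=\bigl\{z\in W_j(a):|f_{0,j}(z)|\ge\tfrac23\bigr\}.
$$
Then $\im^a\in V_j(a)\subseteq W_j(a)\subseteq L_a\setminus\{0\}$ and
$f_j[V_{j+1}(a)]\subseteq V_j(1)$.
Consider the following statements.
\begin{itemize}
\item[$(\mathrm A_j)$] For all $t$ and~$a$: if one of $x_j(t)$ and~$y_j(t)$ is
      in~$V_j(a)$ then the other is in~$W_j(a)$.
\item[$(\mathrm B_j)$] For all $t$ we have
      $\bigl|\eta_j(x_{j+1}(t))-\eta_j(y_{j+1}(t))\bigr|<3$.
\end{itemize}
Statement $(\mathrm A_0)$ follows from~\eqref{eq.c}, and $(\mathrm B_n)$ is what
we want.
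We show that $(\mathrm A_j)$ implies~$(\mathrm B_j)$ for $j\le n$, and that the
two together imply $(\mathrm A_{j+1})$ for $j<n$.
So assume~$(\mathrm A_j)$ and abbreviate $x=x_{j+1}$, $y=y_{j+1}$, $f=f_j$,
$\eta=\eta_j$ and $N=N_j$.
Laps and the numbers $B$ and~$P$ refer to this~$f$.

\smallskip\noindent
\emph{Step 1: proof of $(\mathrm B_j)$.}
It suffices to show that the closed interval between $\eta(x(t))$
and~$\eta(y(t))$ never contains two regular integers.
If it does then there is a first such time, and that time is positive.
At that time the interior of the interval contains at most one regular integer,
so one of the end points is a regular integer; say $\eta(x(t))=p$.
Then $x_j(t)=\im^p$, so by~$(\mathrm A_j)$ the point $y_j(t)$ is a non-zero point
of the same leg.
This means that $|\eta(y(t))-p'|<\frac12$ for an integer $p'\equiv p\pmod4$.
The interval has length at least~$1$, so $p'\neq p$.
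But then its interior contains three consecutive integers, of which at least two
are regular.
This is a contradiction.

\smallskip\noindent
\emph{Step 2: the same leg.}
From now on $j<n$.
By symmetry we may assume that $x(t^*)\in V_{j+1}(a)$, and we must show that
$y(t^*)\in W_{j+1}(a)$.
We have $x_j(t^*)\in V_j(1)$, hence $y_j(t^*)\in W_j(1)$.
So the height of~$y(t^*)$ is within~$\frac12$ of an integer that is congruent
to~$1$ modulo~$4$.
By~$(\mathrm B_j)$ this integer is $\eta(\im^a)=P+8a$.
If $y(t^*)\in L_a$ it follows that $y(t^*)\in W_{j+1}(a)$.
We therefore assume that $y(t^*)\in L_b$ with $b\neq a$, and derive a
contradiction.

\smallskip\noindent
\emph{Step 3: a good interval of time.}
Since $x(0)=y(0)$ there is a time before~$t^*$ at which $x$ or~$y$ is at~$0$.
Let $t_0$ be the last one.
During $(t_0,t^*]$ the point~$x$ stays in~$L_a$ and $y$~stays in~$L_b$.
By~$(\mathrm B_j)$ we have $\eta(x(t_0))<B-4$, and also $\eta(x(t^*))>P-1$.
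So there is an interval $I\subseteq(t_0,t^*]$ on which $x$~crosses the subarc
of~$L_a$ from the point of height $B-4$ to the point of height $P-1$.
The height of~$y$ is less than $B-1$ at the beginning of~$I$ and more than $P-4$
at the end.
So there is an interval $J\subseteq I$ on which $y$~crosses the subarc of~$L_b$
from the point of height $B-1$, which is on lap~$0$, to the point of height
$P-4$, which is on lap~$2N$.

By Lemma~\ref{lem.straight}, for $t\in J$ the point $x(t)$
determines~$\varphi(t)$ and the point $y(t)$ determines~$\psi(t)$.
Therefore every point~$z$ in the disjoint union $x[J]\cup y[J]$ has a
well-defined lift~$\hat z\in X_k$: it is $A(\varphi(t))$ if $z=x(t)$ and
$A(\psi(t))$ if $z=y(t)$.

\smallskip\noindent
\emph{Step 4: a connected graph.}
A \emph{passage} is a subinterval of~$J$ on which $\eta\circ y$ crosses $[-5,5]$.
There are finitely many passages, alternately upward and downward.
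During a passage the heights of both $x$ and~$y$ stay in $(-8,8)$ and take all
values in $[-2,2]$.
In particular $x$~stays on one lap of~$L_a$ and $y$~stays on one lap of~$L_b$;
we join these two laps by an edge.
The graph formed by these edges has at most $4N+2$ vertices.
It contains the laps $0$ and~$2N$ of~$L_b$, from the first and the last passage.

We claim that the edges of consecutive passages share a vertex, so that the graph
is connected.
Between an upward passage and the next one both heights exceed~$-8$, so neither
point visits a valley.
Suppose both points change laps.
Then each of them visits a peak and stays on the two laps next to that peak.
The heights of these peaks are the maxima of $\eta\circ x$ and $\eta\circ y$ over
this period, so they differ by less than~$3$.
This is impossible, as the peaks are on different legs.
The same argument, with valleys and minima, applies after a downward passage.

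\smallskip\noindent
\emph{Step 5: transporting the spur.}
Let $z_0$ be the point of height~$0$ on lap~$2N$ of~$L_b$.
Then $f(z_0)$ is the tip of~$L_0$, and $|p_0(\hat z_0)|=1$.
We prove by induction on~$d$ that a lap at distance~$d$ in the graph from
lap~$2N$ of~$L_b$ contains a point~$z$ with
$$
|\eta(z)|<\tfrac12,\qquad f(z)\in V_j(0),\qquad\text{and}\qquad
\rho(\hat z,\hat z_0)\le d\delta.
$$
For $d=0$ take~$z_0$.
Suppose $z$ is such a point and a passage joins its lap to a lap at distance
$d+1$.
At some time during this passage one of $x$ and~$y$ is at~$z$; let $z'$ be the
position of the other.
By~$(\mathrm A_j)$ we have $f(z')\in W_j(0)$.
So $\eta(z')$ differs by less than~$\frac12$ from a multiple of~$4$, and
by~$(\mathrm B_j)$ that multiple is~$0$.
Furthermore
$$
\rho(\hat z',\hat z_0)\le(d+1)\delta\le(4N+1)\delta\le c.
$$
By~\eqref{eq.c} we get $|p_0(\hat z')|\ge\frac23$, that is, $f(z')\in V_j(0)$.
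This completes the induction.

In particular lap~$0$ of~$L_b$ contains a point~$z$ with $|\eta(z)|<\frac12$ and
$f(z)\neq0$.
But there is no spur on that lap.
This contradiction proves $(\mathrm A_{j+1})$.
\end{proof}

Call a map $e:X_k\to U$ \emph{thin} if $e(x)=e(y)$ implies
$|p_0(x)-p_0(y)|<\frac13$.
Embeddings are thin, and so are all maps with small enough fibres.

\begin{proposition}\label{prop.lower}
Let $\kappa$ be an infinite cardinal and let $U$ be a continuum of span zero and
weight at most~$\kappa$.
The set of $k\in\omega^\omega$ for which there is a thin map from~$X_k$ to~$U$ is
a union of at most~$\kappa$ bounded sets.
\end{proposition}

\begin{proof}
Embed $U$ in $[0,1]^\kappa$.
For a finite non-empty $F\subseteq\kappa$ let
$\rho_F(u,v)=\max_{\alpha\in F}|u_\alpha-v_\alpha|$.
If $e:X_k\to U$ is thin then, by compactness, there are an~$F$ and a rational
$c>0$ such that the pseudometric $\rho_F(e(x),e(y))$ satisfies~\eqref{eq.c}.
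Let $D(F,c)$ be the set of~$k$ for which there is a map~$e$ with the latter
property.
There are at most $\kappa$ such sets, and we show that each is bounded.

Let $k\in D(F,c)$ and $n\in\omega$.
If we compose the path from Proposition~\ref{prop.rigid} with~$e$ we obtain a
$(\rho_F,\delta)$-rigid path of length~$k_n$ in~$U$, where $\delta$~is determined
by $c$ and $k_0,\dots,k_{n-1}$.
By Lemma~\ref{lem.length} we have $k_n\le m(\rho_F,\delta)$.
It follows by induction on~$n$ that the members of~$D(F,c)$ take only finitely
many values at~$n$.
\end{proof}

\subsection{Putting continua together}

The next result shows that the bound in Proposition~\ref{prop.lower} is sharp.

\begin{proposition}\label{prop.upper}
Let $\kappa$ be an infinite cardinal and for $\xi<\kappa$ let $\calK_\xi$ be a
non-empty compact family of subcontinua of~$Q$ that have span zero.
There is a continuum of semispan zero and weight at most~$\kappa$ that contains a
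copy of every member of $\bigcup_\xi\calK_\xi$.
\end{proposition}

\begin{proof}
First consider one compact family~$\calK$.
Take a Cantor set in $(0,1)$ and a continuous map $t\mapsto F(t)$ from it
onto~$\calK$.
Add $0$ and~$1$ to the Cantor set, call the result~$C$, and let
$F(0)=F(1)=\{0\}$.

Let $(a,b)$ be a component of $[0,1]\setminus C$ and let $r$ be the sum of $b-a$
and the Hausdorff distance between $F(a)$ and~$F(b)$.
The open $\epsilon$-neighbourhoods of a subcontinuum of~$Q$ are path-connected.
So there is a map~$\gamma$ from $(a,b)$ into the $r$-neighbourhood of~$F(a)$
whose sets of cluster points at $a$ and~$b$ are $F(a)$ and~$F(b)$ respectively.
Put $F(t)=\{\gamma(t)\}$ for $t\in(a,b)$.
The numbers~$r$ tend to zero, hence $E=\bigcup_t\{t\}\times F(t)$ is closed in
$[0,1]\times Q$.

On each side of~$t$ that is available in $[0,1]$ the one-point fibres accumulate
at every point of $\{t\}\times F(t)$.
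This holds by construction, and by the continuity of~$F$ on~$C$ if $t$~is a limit
of points of~$C$ from that side.
A continuum in~$E$ that meets the fibres over two different points contains all
one-point fibres in between, and therefore it contains those two fibres.
So the fibres are terminal.

Let $E_\xi$ be the set obtained in this way from~$\calK_\xi$.
Let $L$ be the ordered continuum that consists of the lexicographic product
$\kappa\times[0,1)$ and a last point.
Define $r_\xi:L\to[0,1]$ by $r_\xi(\xi,t)=t$, with value~$0$ to the left of
$\{\xi\}\times[0,1)$ and value~$1$ to the right.
Put
$$
U=\bigl\{(l,y)\in L\times Q^\kappa:(r_\xi(l),y_\xi)\in E_\xi
         \text{ for all }\xi\bigr\}.
$$
This is a compact space of weight at most~$\kappa$.
The fibre of $U\to L$ over $(\xi,t)$ is a copy of the fibre of~$E_\xi$ over~$t$,
and the fibre over the last point is a singleton.
Thus $U$~is a continuum that contains the required copies.
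Its fibres are terminal, by the argument just given, and they have semispan zero
by Davis' theorem.
Now apply Lemma~\ref{lem.terminal}.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{thm.main}
There is a continuum of span zero and weight~$\dee$ that contains a copy of every
metric continuum of span zero.
If $U$~is a continuum of span zero and weight less than~$\dee$, in particular if
$U$~is metric, then there are a plane continuum~$X$ of span zero and an
$\epsilon>0$ such that every map from~$X$ to~$U$ has a fibre of diameter at
least~$\epsilon$.
\end{theorem}

\begin{proof}
Consider, for $m\ge1$, the subcontinua~$Z$ of $Q\times Q$ with
$\pi_1[Z]=\pi_2[Z]$ all of whose points $(x,y)$ satisfy $d(x,y)\ge1/m$.
They form a compact family, so the subcontinua of~$Q$ whose square contains such
a~$Z$ form a closed family.
It follows that the subcontinua of~$Q$ of span zero form a $G_\delta$-set in the
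hyperspace of~$Q$, and hence a Polish space.
This space is a union of~$\dee$ compact sets.
Proposition~\ref{prop.upper} gives a continuum of span zero and weight at
most~$\dee$ that contains all its members.

If $U$ has span zero and weight less than~$\dee$ then by
Proposition~\ref{prop.lower} there is a~$k$ such that no map from~$X_k$ to~$U$ is
thin.
By Propositions~\ref{prop.plane} and~\ref{prop.span} we can take for~$X$ a plane
copy of~$X_k$, and the uniform continuity of~$p_0$ supplies~$\epsilon$.
This also shows that the weight of the first continuum is exactly~$\dee$.
\end{proof}

Among metric continua alone the two cardinals show up as follows.

\begin{theorem}\label{thm.metric}
In the class of metric continua of span zero, ordered by embeddability, the
least size of a cofinal family is~$\dee$ and the least size of a family without
an upper bound is~$\bee$.
\end{theorem}

\begin{proof}
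By Proposition~\ref{prop.upper}, with $\kappa=\omega$, every $\sigma$-compact
subset of the Polish space in the previous proof has an upper bound.
So there is a cofinal family of size at most~$\dee$, and every family of size
less than~$\bee$ has an upper bound.
By Proposition~\ref{prop.lower} the set of~$k$ for which $X_k$ embeds in a given
member of the class is a countable union of bounded sets.
So no family of size less than~$\dee$ is cofinal, and there is a set
$D\subseteq\omega^\omega$ of size~$\bee$ such that $\{X_k:k\in D\}$ has no upper
bound.
\end{proof}

\section{Remarks and Questions}
\label{sec.questions}

\subsection{Chainable subcontinua}

A chainable metric continuum admits maps to $[0,1]$ with arbitrarily small
fibres.
So Proposition~\ref{prop.lower}, with $U=[0,1]$, shows that $X_k$~is a
counterexample to Lelek's problem for all~$k$ outside a $\sigma$-compact set.
These continua contain arcs, as does the one in~\cite{Hoehn}.
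Lemma~\ref{lem.terminal} lets us get rid of all chainable subcontinua.

\begin{theorem}\label{thm.hereditary}
There is a non-degenerate metric continuum of span zero none of whose
non-degenerate subcontinua is chainable.
\end{theorem}

\begin{proof}
Let $X\subseteq Q$ be a copy of a non-chainable~$X_k$; it is one-dimensional.
Take a map $\gamma:(0,1]\to Q$ whose set of cluster points at~$0$ is~$X$.
We construct one-dimensional metric continua~$Y_n$ of semispan zero and onto maps
$q_n:Y_{n+1}\to Y_n$, starting with $Y_0=[0,1]$.

Cover $Y_n$ by finitely many open sets, with boundaries of dimension at most
zero, whose images in $Y_0,\dots,Y_n$ have diameter less than~$2^{-n}$.
Let $C_n$ be the union of the boundaries and let $g:Y_n\to[0,1]$ be a map with
zero set~$C_n$.
Put
$$
Y_{n+1}=(C_n\times X)\cup\bigl\{\bigl(y,\gamma(g(y))\bigr):y\notin C_n\bigr\}
$$
and let $q_n$ be the projection.
Then $Y_{n+1}$ is a continuum, and it is one-dimensional by the countable sum
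theorem.

Let $D$ be a subcontinuum of~$Y_{n+1}$ such that $q_n[D]$ is non-degenerate and
contains a point~$c$ of~$C_n$.
There are arbitrarily small non-degenerate subcontinua of~$q_n[D]$ that
contain~$c$.
None of them lies in~$C_n$, so on each of them $g$~takes all sufficiently small
positive values.
As $D$~is closed it contains $\{c\}\times X$.
Thus the fibres of~$q_n$ are terminal, and $Y_{n+1}$ has semispan zero by
Lemma~\ref{lem.terminal}.

The inverse limit~$Y$ has span zero.
Let $D$ be a non-degenerate subcontinuum of~$Y$, with projections~$D_m$.
For large~$n$ the continuum~$D_n$ is contained in no member of the cover
of~$Y_n$, so it is non-degenerate and meets~$C_n$.
Because the fibres are terminal, $D_{m+1}=q_m^{-1}[D_m]$ for all $m\ge n$.
Hence $D_{n+1}$ contains a copy of~$X$ and $D$~contains the full preimage of that
copy.
The projection $Y\to Y_{n+1}$ is monotone, so $X$~is a monotone image of a
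subcontinuum of~$D$.
Subcontinua and monotone images of chainable metric continua are
chainable~\cite{Bing}, so $D$~is not chainable.
\end{proof}

Our construction gives no control over the planarity of~$Y$.

\begin{question}
Is there a plane continuum as in Theorem~\ref{thm.hereditary}?
\end{question}

\subsection{Other containers}

Span zero of the target~$U$ was used only in Lemma~\ref{lem.length}.
Some assumption on~$U$ is needed, since all the~$X_k$ embed in a universal
tree-like continuum.

\begin{question}
Does some atriodic tree-like metric continuum contain all the~$X_k$?
\end{question}

Under the Continuum Hypothesis the continuum in Theorem~\ref{thm.main} has
weight~$\aleph_1$, but we only know it to be universal for the metric members of
its class.

\begin{question}
Is it consistent that some continuum of span zero and weight~$\aleph_1$ contains
every continuum of span zero and weight~$\aleph_1$?
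\end{question}

\end{document}
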